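\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Projections onto distorted Hankel operators]{\bf Singular values and norms of projections onto distorted Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q$ be the averaging projection onto the integral operators on $L^2(\R_+)$ with kernels $\varphi(x^\alpha+y^\beta)$, and let $\g=\max\{\alpha,\beta\}$. Aleksandrov and Peller found the exponents $p$ for which $\Q$ is bounded on $\bS_p$. For all $\alpha,\beta>0$ we prove an inequality between the singular values of $T$ and of $\Q T$, and show that up to a constant it is the only upper restriction. This determines how $\Q$ acts on operator ideals. We also determine the symmetrically normed ideals in which these operators are complemented. For $\g\ge1$ they are complemented in $\bS_p$ if and only if $1\le p<2\g/(\g-1)$. The least norm of a projection is then of order $(\eps\log(2/\eps))^{-1/2}$, where $\eps=1/p-(\g-1)/(2\g)$, while for $p\ge2$ the norm of $\Q$ is of order $\eps^{-1/2}$.
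\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is about projections onto the {\it distorted Hankel operators} of Aleksandrov and Peller \cite{AP}. Given $\alpha,\beta>0$, these are the operators on $L^2(\R_+)$ of the form
$$
\big(\mathfrak G^{\alpha,\beta}_\varphi f\big)(x)=\int_0^\infty\varphi(x^\alpha+y^\beta)f(y)\,dy,
$$
where $\varphi$ is a distribution on $(0,\infty)$. The {\it averaging projection} $\Q=\Q_{\alpha,\beta}$ is the orthogonal projection of the Hilbert--Schmidt class onto the operators of this form. Put $\g=\max\{\alpha,\beta\}$ and, for $\g\ge1$,
$$
p_-=\frac{2\g}{\g+1},\qquad p_+=\frac{2\g}{\g-1}\in(2,\infty].
$$
It is proved in \cite{AP} that for $\g\ge1$ the projection $\Q$ is bounded on $\bS_p$ exactly when $p_-<p<p_+$. Two questions remain. What does $\Q$ do at the endpoints, and on other ideals? And can another projection do better? We answer both.

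More is known for the averaging projection onto Hankel matrices, the discrete counterpart of the case $\alpha=\beta=1$. Peller \cite{P1} showed that it maps $\bS_1$ into the Lorentz ideal $\bS_{1,2}$ and that the index $2$ is sharp. Kislyakov showed that the bounded Hankel matrices are not complemented in the bounded operators. For both results see \cite{P2}, Ch.~6, \S5. De la Salle \cite{dS} proved that the norm of this projection on $\bS_p$ grows like $\sqrt p$ as $p\to\infty$.

In \S2 we fix notation, and in \S3 we estimate weighted Hankel operators by expanding them into rank one operators.

In \S4 we prove that for $\g\ge1$ the singular values $t_k$ of $T$ and $u_k$ of $\Q T$ satisfy, for all $n$,
\begin{equation}\label{main}
\Big(\sum_{k\le n}k^{1/\g}u_k^2\Big)^{1/2}\le C\bigg[\sum_{k\le n}k^{\frac1{2\g}-\frac12}t_k+n^{1/\g}\Big(\sum_{k>n}k^{-1/\g}t_k^2\Big)^{1/2}\bigg].
\end{equation}

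In \S5 we prove the converse. Whenever two nonincreasing sequences satisfy \eqref{main} with finite right-hand side, there is an operator $T$ with singular values $t_k$ such that $s_k(\Q T)\ge\operatorname{const}u_k$ for every $k$. For $\g<1$, weak majorization takes the place of \eqref{main}. The action of $\Q$ on ideals, normed or not, is thus reduced to an explicit condition on sequences. In particular, for $\g>1$ the sharp endpoint estimates are
$$
\Q:\bS_{p_-,1}\to\bS_{p_-,2},\qquad \Q:\bS_{p_+,2}\to\bS_{p_+,\infty}.
$$
The corresponding problem for triangular truncation was solved by Sukochev, Tulenov and Zanin \cite{STZ}. There a single sequence, the Calder\'on transform of $t$, is both a majorant and attained. Here no such sequence exists, even when $T$ has rank one.

In \S6 we turn to arbitrary projections and describe the symmetrically normed ideals in which the distorted Hankel operators are complemented. For $\g\ge1$ they are complemented in $\bS_p$ if and only if $1\le p<p_+$. So the lower endpoint in \cite{AP} is a property of $\Q$, whereas the upper one is a property of the subspace. We also find the order of the least norm $\Lambda_p$ of a projection. With $\eps=1/p-1/p_+$ and $2\le p<p_+$,
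$$
\|\Q\|_{\bS_p\to\bS_p}\asymp\frac1{\sqrt\eps},\qquad\Lambda_p\asymp\frac1{\sqrt{\eps\log(2/\eps)}}.
$$
For ordinary Hankel integral operators this gives $\Lambda_p\asymp\sqrt{p/\log p}$, so even there the averaging projection is not minimal in order of magnitude.

All estimates hold up to constants depending on $\alpha$ and $\beta$; we do not find the best constants. Nor do we address the description of the symbols $\varphi$ of class $\bS_p$ for $p\ge p_+$.

\section{\bf Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Unless stated otherwise, constants depend only on $\alpha$ and $\beta$. In particular, they do not depend on $p$.

\medskip
{\bf Singular values and ideals.} The singular values of a bounded operator are $s_k(T)=\inf\{\|T-K\|:\operatorname{rank}K<k\}$, $k\ge1$, and $s(T)=\{s_k(T)\}$. Each $s_k$ is weakly lower semicontinuous, being the supremum of its values on finite compressions. We write $c^*$ for the nonincreasing rearrangement of $|c|$, $\|\cdot\|_p$ for the norms of both $\ell^p$ and $\bS_p$, and $\langle T,S\rangle=\trace TS^*$. By $\bS_\infty$ we mean all bounded operators. The Lorentz quasinorms are
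$$
\|c\|_{p,q}=\big\|\{k^{1/p-1/q}c_k^*\}\big\|_q,\qquad\|T\|_{p,q}=\|s(T)\|_{p,q},
$$
and they define $\ell^{p,q}$ and $\bS_{p,q}$. The operator with kernel $f(x)g(y)$ is denoted by $f\otimes g$.

A {\it symmetric norm} $\Phi$ is a norm on finite sequences that depends only on $c^*$ and satisfies $\Phi(1,0,\dots)=1$. We extend it to all sequences by taking the supremum over truncations. The ideal $\bS_\Phi$ consists of the bounded operators with $\|T\|_\Phi=\Phi(s(T))<\infty$. By Ky Fan's theorem \cite{GK}, $\Phi(u)\le\Phi(t)$ whenever $\sum_{k\le n}u_k^*\le\sum_{k\le n}t_k^*$ for all $n$.

We shall use the following standard fact. Let $p=1$ or $2$, and let a linear map between operators and sequences be bounded for both $\|\cdot\|_p$ and $\|\cdot\|_\infty$. Splitting off the $n$ largest terms of the argument shows that the singular values (or rearranged entries) $t_k$ of the argument and $u_k$ of the image satisfy
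\begin{equation}\label{split}
\sum_{k\le n}u_k^p\lesssim\sum_{k\le n}t_k^p,\qquad n\ge1.
\end{equation}
When $p=1$, the map is therefore bounded for every symmetric norm.

\medskip
{\bf The averaging projection.} The result that we refine is the following (\cite{AP}, Theorems 5.2--5.6).

\medskip
{\bf Theorem A.} {\it Let $1\le p\le\infty$. If $\g<1$, then $\Q$ is bounded on $\bS_p$. If $\g\ge1$, this is so exactly when $p_-<p<p_+$. For $0<p<1$ the distorted Hankel operators are never complemented in $\bS_p$.}
\medskip

Transposing if necessary, we assume that $\alpha\le\beta=\g$. Put
$$
a=\frac1{2\alpha}-\frac12,\qquad b=\frac1{2\g}-\frac12 .
$$
Then $a\ge b>-\frac12$ and $2b+1=1/\g$. For $\g\ge1$ we have $1/p_+=-b$ and $1/p_-=1+b$. As in \cite{AP}, \S4, unitary changes of variable in $x$ and $y$ turn the distorted Hankel operators into those with kernels $x^ay^b\varphi(x+y)$. Singular values are unchanged. From now on we work with these operators and keep the same name for them.

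Let $\cL=L^2(\R_+,r\,dr)$ and $\cD=C_c^\infty(0,\infty)$. For $w\in L^2(0,1)$ let $\G_w\psi$ be the operator with kernel
$$
w\Big(\frac y{x+y}\Big)\psi(x+y).
$$
In the coordinates $r=x+y$, $\tau=y/r$ we have $dx\,dy=r\,dr\,d\tau$. Hence $\G_w:\cL\to\bS_2$ has norm $\|w\|_{L^2}$. If $T$ has kernel $k$, then
$$
(\G_w^*T)(r)=\int_0^1k\big(r(1-\tau),r\tau\big)\ov{w(\tau)}\,d\tau .
$$
Let $\om$ be the positive multiple of $\tau^b(1-\tau)^a$ with $\|\om\|_{L^2}=1$. The distorted Hankel operators are the operators $\G_\om\psi$, and $\Q=\G_\om\G_\om^*$. More generally, $P_w=\G_\om\G_w^*$ is a projection onto them whenever $(\om,w)=1$. Replacing $w(\tau)$ by $w(1-\tau)$ transposes $\G_w\psi$.

\medskip
{\bf A tight frame.} Fix a real smooth function $v$ supported in $[\frac14,1]$ with $\sum_jv(2^{-j}r)^2=1$ for $r>0$, and let $\psi_0(r)=r^{-1/2}v(r)$. For $I=(j,l)\in\Z^2$ and $f$ supported in $(0,1]$ put
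$$
\psi_I(r)=2^{-j}\psi_0(2^{-j}r)e^{2\pi il2^{-j}r},\qquad f_I(x)=2^{-j/2}f(2^{-j}x)e^{2\pi il2^{-j}x}.
$$
Parseval's identity on $[0,2^j]$ gives $\sum_I|(\psi,\psi_I)_\cL|^2=\|\psi\|_\cL^2$ and
\begin{equation}\label{bessel}
\sum_I|(h,f_I)|^2\le\|h\|^2\sup_{x>0}\sum_j|f(2^{-j}x)|^2 .
\end{equation}
In particular, $\{f_I\}$ is a Bessel system if $|f(x)|\le x^\sigma$ with $\sigma>0$. Define $R_w:\ell^2(\Z^2)\to\bS_2$ by
$$
R_wc=\sum_Ic_I\,\G_w\psi_I .
$$
Then $\Q=R_\om R_\om^*$ and $P_w=R_\om R_w^*$.

\section{\bf Rank One Expansions}

The method of this section follows Rochberg and Semmes \cite{RS}. The splitting in Lemma \ref{key} goes back to Cwikel \cite{C}.

For $\mu,\nu\in\Z$ and $\re\sigma>-\frac12$ put
$$
g^{\sigma,\nu}(x)=x^\sigma e^{\pi i\nu x}\chi_{(0,1]}(x),\quad f^\mu=g^{1,\mu},\quad\delta_{\mu\nu}=(1+|\mu|+|\nu|)^{-5}.
$$
The systems $\{f_I^\mu\}_I$ are Bessel, uniformly in $\mu$. For $I=(j,l)$ and $m\ge0$ let $I^{(m)}=(j-m,\lfloor2^{-m}l\rfloor)$. The real parts of all exponents below lie in a bounded set determined by $\alpha$ and $\beta$, and the parameter $\kappa$ lies in $[\frac1{2\g},3+\frac1\g]$.

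\begin{lem}\label{exp}
Let $m\ge0$ and $w(\tau)=(2^m\tau)^\sigma\zeta(2^m\tau)$, where $\zeta\in C^\infty[0,\infty)$ vanishes on $[\frac23,\infty)$. Then
$$
\G_w\psi_I=2^{-m/2}\sum_{\mu,\nu}\lambda_{\mu\nu}(I)\,f^\mu_I\otimes g^{\sigma,\nu}_{I^{(m)}},
$$
where $|\lambda_{\mu\nu}(I)|\lesssim(1+|\sigma|)^5\|\zeta\|_{C^5}\delta_{\mu\nu}$.
\end{lem}

\Pf By dilation we may take $j=0$. Write $2^{-m}l=n+\vartheta$ with $n\in\Z$ and $0\le\vartheta<1$. Put $z=2^my$ and $r=x+2^{-m}z$. The kernel of $\G_w\psi_I$ is
$$
xe^{2\pi ilx}\,z^\sigma e^{2\pi inz}F(x,z),\qquad F(x,z)=x^{-1}r^{-\sigma}\zeta(z/r)\psi_0(r)e^{2\pi i\vartheta z}.
$$
On the support of $F$ we have $\frac14\le r\le1$ and $z\le\frac23r$, so $\frac1{12}\le x\le1$ and $z\le\frac23$. Therefore $\|F\|_{C^5([0,1]^2)}\lesssim(1+|\sigma|)^5\|\zeta\|_{C^5}$, uniformly in $m$ and $\vartheta$. Extend $F$ from $[0,1]^2$ to a function of period $2$ in each variable with comparable $C^5$ norm, and expand it in a Fourier series. \bl

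\begin{lem}\label{key}
Suppose that $|g(y)|\le y^{(\kappa-1)/2}\chi_{(0,1]}(y)$, that $c\in\ell^2$, and that an operator $A$ satisfies $\|Ah\|^2\le\sum_I|c_I|^2|(h,\ov{g_I})|^2$ for all $h$. Then
\begin{equation}\label{kf}
\sum_{k\le n}s_k(A)^2\lesssim\sum_{k\ge1}\min\{1,(n/k)^\kappa\}(c_k^*)^2,\qquad n\ge1.
\end{equation}
If $2\le p\le\infty$ and $\eps=\frac1p+\frac{\kappa-1}2>0$, then
\begin{equation}\label{sp}
\|A\|_p\lesssim\eps^{-1/2}\|c\|_p.
\end{equation}
\end{lem}

\Pf Let $h_1,\dots,h_n$ be orthonormal and put $\rho_I=\sum_i|(h_i,\ov{g_I})|^2$. We claim that for every set $E$ of $M$ indices
\begin{equation}\label{E}
\sum_{I\in E}\rho_I\lesssim\sum_{k\le M}\min\{1,(n/k)^\kappa\}.
\end{equation}
For $M\le n$ this follows from $\rho_I\le\|g\|^2\le1/\kappa$. For $M>n$ write $g=g'+g''$ with $g'=g\chi_{[n/M,1]}$. Applying \eqref{bessel} to $g'$ and the trivial bound to $g''$, we get
$$
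\sum_{I\in E}\rho_I\lesssim n\sum_{1\le2^m\le M/n}2^{m(1-\kappa)}+M(n/M)^\kappa .
$$
Both terms are bounded by a constant times the right-hand side of \eqref{E}. Now $\sum_i\|Ah_i\|^2\le\sum_k(c_k^*)^2\rho_k^*$, and summation by parts gives \eqref{kf}.

Next, $\min\{1,(n/k)^\kappa\}\lesssim\sum2^{-m\kappa}$, the sum being over the $m\ge0$ with $k\le2^mn$. So \eqref{kf} gives $\sum_{k\le n}s_k(A)^2\lesssim\sum_{k\le n}z_k$, where
$$
z_k=\sum_{m\ge0}2^{-m\kappa}\sum_{2^m(k-1)<i\le2^mk}(c_i^*)^2 .
$$
By Ky Fan's theorem and H\"older's inequality,
$$
\|A\|_p^2\lesssim\|z\|_{p/2}\le\sum_{m\ge0}2^{-m\kappa}2^{m(1-2/p)}\|c\|_p^2=\sum_{m\ge0}2^{-2m\eps}\|c\|_p^2 .\quad\blacksquare
$$

We call $w$ a {\it weight of order} $\kappa$ if $w(\tau)=\tau^\sigma(1-\tau)^{\sigma'}\theta(\tau)$, where $\theta\in C^\infty[0,1]$ and $\re\sigma,\re\sigma'\ge(\kappa-1)/2$. We put
$$
[w]=(1+|\sigma|)^5(1+|\sigma'|)^5\|\theta\|_{C^5}.
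$$
Thus $\om$ has order $1/\g$. Functions in $C_c^\infty(0,1)$ are regarded as weights of order $3$, with $\sigma=\sigma'=1$. Fix a smooth function $\zeta_0$ that equals $1$ on $[0,\frac13]$, vanishes on $[\frac23,\infty)$, and satisfies $\zeta_0(\tau)+\zeta_0(1-\tau)=1$ on $[0,1]$.

\begin{lem}\label{R}
Let $w$ be a weight of order $\kappa$. The following hold, with norm bounds proportional to $[w]$.

{\rm(i)} $R_w$ maps $\ell^p$ to $\bS_p$ for $p=\frac12$ and for $1\le p\le2$, and $R_w^*$ maps $\bS_p$ to $\ell^p$ for $2\le p\le\infty$.

{\rm(ii)} The operator $A=R_wc$ satisfies \eqref{kf} and \eqref{sp}.

{\rm(iii)} If $\kappa>1$, then $R_w$ and $R_w^*$ are bounded for every symmetric norm, with a constant that also depends on $\kappa$.
\end{lem}

\Pf Split $w=w\zeta_0(\tau)+w\zeta_0(1-\tau)$. By transposition it suffices to treat the first term, to which Lemma \ref{exp} applies with $m=0$. Since $\sum\delta_{\mu\nu}^{1/2}<\infty$, we get $\|\G_w\psi_I\|_{1/2}\lesssim[w]$. This proves the bounds for $R_w$ at $p=\frac12$ and $p=1$. The case $p=2$ is clear, and the rest of (i) follows by interpolation and duality.

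For (ii), write $R_wc=\sum_{\mu,\nu}A_{\mu\nu}$ with $A_{\mu\nu}=\sum_I\lambda_{\mu\nu}(I)c_If_I^\mu\otimes g_I^{\sigma,\nu}$. Since $\{f_I^\mu\}$ is Bessel,
$$
\|A_{\mu\nu}h\|^2\lesssim[w]^2\delta_{\mu\nu}^2\sum_I|c_I|^2\big|(h,\ov{g_I^{\sigma,\nu}})\big|^2.
$$
Apply Lemma \ref{key} and sum over $\mu,\nu$.

If $\kappa>1$, then $R_w$ is bounded for $p=1$ and $p=\infty$. By duality so is $R_w^*$, and (iii) follows from \eqref{split}. \bl

{\bf Remark.} If $\phi\in\cD$, its frame coefficients are summable. So $\G_w$ maps $\cD$ continuously into $\bS_1$ for every weight $w$. For any bounded $T$ we can therefore define the distribution $\G_w^*T$ by $(\G_w^*T,\phi)_\cL=\langle T,\G_w\phi\rangle$. Then $\Q T$ and $P_wT$ are defined as forms on $\cD$, and they depend continuously on $T$ under bounded weak convergence. Approximating $T$ by finite compressions and using lower semicontinuity, we see that it suffices to prove upper bounds for $T$ of finite rank. Note also that if $w\in C_c^\infty(0,1)$ and $(\om,w)=1$, then $\G_w^*\G_\om\psi=\psi$ for every bounded operator $\G_\om\psi$. Hence $P_w$ fixes all bounded distorted Hankel operators.

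\section{\bf Singular Values of the Averaging Projection}

For nonincreasing sequences $u$ and $t$ of nonnegative numbers put
$$
L_n(u)=\Big(\sum_{k\le n}k^{1/\g}u_k^2\Big)^{1/2},\qquad K_n(t)=\sum_{k\le n}k^bt_k+n^{1/\g}\Big(\sum_{k>n}k^{-1/\g}t_k^2\Big)^{1/2}.
$$

\begin{thm}\label{upper}
Let $\g\ge1$, and let $T$ be an operator with $K_1(s(T))<\infty$. Then $\Q T$ is bounded, and
$$
L_n\big(s(\Q T)\big)\lesssim K_n\big(s(T)\big),\qquad n\ge1.
$$
\end{thm}

The case $\g=1$ needs a separate lemma, because $\ell^{1,2}$ is not normable. It is a version of Peller's theorem \cite{P1} quoted in the introduction.

\begin{lem}\label{one}
If $\g=1$, then $R_\om^*$ maps $\bS_1$ boundedly to $\ell^{1,2}$, and $R_\om$ maps $\ell^{1,2}$ boundedly to $\bS_{1,2}$.
\end{lem}

\Pf By Lemma \ref{R}(i), applied to the $n$ largest terms of $c$ with $p=\frac12$ and to the rest with $p=2$,
$$
s_{2n-1}(R_\om c)\lesssim\Big(\frac1n\sum_{k\le n}(c_k^*)^{1/2}\Big)^2+\Big(\frac1n\sum_{k>n}(c_k^*)^2\Big)^{1/2}.
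$$
The second assertion now follows from Hardy's inequality.

For the first, let $\|T\|_1=1$ and write $T=\sum_mt_m\,\phi_m\otimes h_m$, where $\{\phi_m\}$ and $\{h_m\}$ are orthonormal and $t=s(T)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|\langle T,f_I\otimes g_I\rangle|\le\Big(\sum_mt_m|(\phi_m,f_I)|^2\Big)^{1/2}\Big(\sum_mt_m|(h_m,g_I)|^2\Big)^{1/2}.
\end{equation}
This sequence is in $\ell^1\subset\ell^{1,2}$ if both systems are Bessel. By Lemma \ref{exp} and transposition, we have to estimate $\sum_{\mu,\nu}\delta_{\mu\nu}|\langle T,f_I^\mu\otimes g_I^{\sigma,\nu}\rangle|$ for $\sigma=0$ and $\sigma=a\ge0$. If $\sigma>0$, both systems are Bessel. If $\sigma=0$, put $g(y)=(1-y)\chi_{(0,1]}(y)$. Then $|g^{0,\nu}(y)-g(y)|\le(1+\pi|\nu|)y$, so this difference also contributes a bounded element of $\ell^1$. By \eqref{cs}, what remains is at most $\xi_I\eta_I$, where $\|\xi\|_2\lesssim1$ and $\eta_I^2=\sum_mt_m|(h_m,g_I)|^2$.

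Let $H=(\sum_mt_m|\widehat h_m|^2)^{1/2}$, so that $\|H\|_{L^2(\R)}=1$. The Fourier transform of $(1-|y|)_+$ is the Fej\'er kernel. Hence Minkowski's inequality gives
$$
\eta_I\le C2^{-j/2}(MH)(s),\qquad l2^{-j}\le s<(l+1)2^{-j},
$$
where $M$ is the Hardy--Littlewood maximal operator. Consequently,
$$
\#\{I:\eta_I>\lambda\}\le\int_\R\ \sum_{j:\,2^{j/2}<C(MH)(s)/\lambda}2^j\,ds\lesssim\lambda^{-2}.
$$
Thus $\eta_k^*\lesssim k^{-1/2}$. Since $(\xi\eta)^*_{2k-1}\le\xi_k^*\eta_k^*$, we get $\|\xi\eta\|_{1,2}\lesssim\|\xi\|_2\lesssim1$. \bl

{\bf Proof of Theorem \ref{upper}.} Let $T$ have finite rank, $t=s(T)$ and $c=R_\om^*T$. By Lemma \ref{R}(i) and \eqref{split}, $\sum_{k\le M}(c_k^*)^2\lesssim\sum_{k\le M}t_k^2$ for all $M$. The coefficients in \eqref{kf} are nonincreasing in $k$, so summation by parts and Lemma \ref{R}(ii) give
\begin{equation}\label{I}
\sum_{k\le n}s_k(\Q T)^2\lesssim\sum_{k\ge1}\min\{1,(n/k)^{1/\g}\}\,t_k^2 .
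\end{equation}
We claim that also
\begin{equation}\label{II}
\|\Q T\|_{p_-,2}\lesssim\|T\|_{p_-,1}=\sum_kk^bt_k .
\end{equation}
For $\g=1$ this is Lemma \ref{one}. For $\g>1$, inequality \eqref{I} implies
\begin{equation}\label{III}
s_n(\Q S)\lesssim n^b\|S\|_{p_+,2}.
\end{equation}
Hence $|\langle\Q T,S\rangle|\le\sum_kt_ks_k(\Q S)\lesssim\|T\|_{p_-,1}\|S\|_{p_+,2}$ for $S$ of finite rank. The duality between $\ell^{p_-,2}$ and $\ell^{p_+,2}$ gives \eqref{II}.

Now write $T=T'+T''$, where $T'$ consists of the first $n$ terms of the Schmidt expansion. By \eqref{II}, $L_n(s(\Q T'))\lesssim\sum_{k\le n}k^bt_k$. By \eqref{I},
$$
L_n(s(\Q T''))^2\le n^{1/\g}\sum_{k\le n}s_k(\Q T'')^2\lesssim n^{2+2b}t_n^2+n^{2/\g}\sum_{k>n}k^{-1/\g}t_k^2 .
$$
It remains to use $n^{1+b}t_n\le\sum_{k\le n}k^bt_k$ and $s_{2k-1}(X+Y)\le s_k(X)+s_k(Y)$. \bl

\section{\bf Theorem \ref{upper} Is Sharp}

\begin{thm}\label{lower}
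Let $\g\ge1$. Let $t$ and $u$ be nonincreasing sequences of nonnegative numbers such that $L_n(u)\le K_n(t)<\infty$ for all $n$. Then there is an operator $T$ with $s(T)=t$ and $s_n(\Q T)\gtrsim u_n$ for all $n$.
\end{thm}

Theorems \ref{upper} and \ref{lower} together give the following criterion. Let $\mathcal I$ be an ideal whose elements satisfy $K_1(s(T))<\infty$. Then $\Q$ maps $\mathcal I$ into an ideal $\mathcal J$ if and only if $\mathcal J$ contains every $X$ for which there is $T\in\mathcal I$ with $L_n(s(X))\le K_n(s(T))$ for all $n$.

The proof uses matrices supported on lacunary antidiagonals, a classical source of examples for Hankel operators. Let $m_1<m_2<\cdots$ be the integers in $\bigcup_{k\ge1}(4^{k-1},2\cdot4^{k-1}]$. The $k$th interval contains the $m_i$ with
$$
i\in B_k=\{i:n_{k-1}<i\le n_k\},\qquad n_k=(4^k-1)/3 .
$$
For such $i$ we have $m_i\asymp i\asymp4^k$. Put $e_m=\sqrt2\,\chi_{[m,m+1/2]}$.

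\begin{lem}\label{lac}
Let $t$ be as in Theorem \ref{lower}. Let $A_{ki}\ge0$, for $k\ge1$ and $i\le n_k$, satisfy $\sum_kA_{ki}^2=t_i^2$. Put
$$
T=\sum_k\sum_{i\le n_k}A_{ki}\,e_{4^k-m_i}\otimes e_{m_i},\qquad\rho_k=4^{-k(1+b)}\sum_{i\le n_k}i^bA_{ki}.
$$
Then $s(T)=t$ and $s_n(\Q T)\gtrsim\min_{i\le n}z_i$, where
$$
z_i=\Big(\sum_{k:\,n_k\ge i}(4^{-k}i)^{2b}\rho_k^2\Big)^{1/2}.
$$
\end{lem}

\Pf The numbers $4^k-m_i$, $i\le n_k$, lie in $[4^k/2,4^k)$, so they are distinct for distinct pairs $(k,i)$. Thus the vectors $Te_{m_i}$ are orthogonal with norms $t_i$, and $s(T)=t$.

On the support of $e_{4^k-m_i}(x)e_{m_i}(y)$ we have $4^k\le r\le4^k+1$, $\tau\le\frac58$, and $\om(\tau)\asymp(4^{-k}i)^b$. Hence $\G_\om^*T$ vanishes off the intervals $[4^k,4^k+1]$, and on the $k$th of them it is comparable to $\rho_k\,(e_0*e_0)(r-4^k)$. (If the sum defining $T$ is infinite, truncate it and pass to the weak limit.) It follows that $(\Q Te_m,e_n)=0$ unless $m+n$ is a power of $4$, and that
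$$
(\Q Te_{m_i},e_{4^k-m_i})\asymp(4^{-k}i)^b\rho_k,\qquad i\le n_k.
$$
Suppose that $i\le n_k$ and $(4^k-m_i)+m_{i'}=4^{k'}$. Then $k'\ge k$. If $k'>k$, then $\frac34\cdot4^{k'}<m_{i'}<4^{k'}$, which is impossible. So $k'=k$ and $i'=i$. Let $\Pi$ be the orthogonal projection onto the span of the $e_{4^k-m_i}$, $i\le n_k$. We have shown that the vectors $\Pi(\Q T)e_{m_i}$ are orthogonal, with norms comparable to $z_i$. \bl

The simplest choice is $A'_{ki}=t_i$ for $i\in B_k$, and $A'_{ki}=0$ otherwise. Denote the resulting operator by $T_t$. Its kernel is supported in $\frac14\le\tau\le\frac58$. Here $\rho_k\gtrsim t_{n_k}$, so
\begin{equation}\label{V}
z_i\gtrsim4^{-k(1+b)}V_k\quad(i\in B_k),\qquad V_k=4^{k/\g}\Big(\sum_{j\ge k}4^{-2bj}t_{n_j}^2\Big)^{1/2}.
\end{equation}
Define the Hardy type operator
$$
(\cH t)_n=n^b\Big(\sum_{k\ge n}k^{-1/\g}t_k^2\Big)^{1/2}.
$$
For $\g\ge1$ the sequence $\cH t$ is nonincreasing. We have $4^{-k(1+b)}V_k\gtrsim(\cH t)_{n_k}$, and $n_k\le4i-3$ for $i\in B_k$. Therefore
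\begin{equation}\label{H}
s_n(\Q T_t)\gtrsim(\cH t)_{4n-3},\qquad\text{and so}\qquad\|\Q T_t\|_\Psi\gtrsim\Psi(\cH t)
\end{equation}
for every symmetric norm $\Psi$.

\medskip
{\bf Proof of Theorem \ref{lower}.} We may assume that $t_1>0$. Put $q_0=0$, $q_k=n_{k-1}+1$, and
$$
Y_k=4^{k(1+b)}u_{q_k},\qquad W_n=\sum_{i\le n}i^bt_i .
$$
Grouping the terms with $q_{j-1}<i\le q_j$, we see that $L_{q_k}(u)^2\gtrsim\sum_{j\le k}Y_j^2$. In $K_{q_k}(t)$ the terms with $i\le n_k$ contribute at most a constant times $W_{n_k}$, because $4^{k(1+b)}t_{q_k}\lesssim W_{q_k}$. The other terms contribute at most a constant times $V_k$. Hence
$$
\Big(\sum_{j\le k}Y_j^2\Big)^{1/2}\le C_1(W_{n_k}+V_k),\qquad k\ge1.
$$
Let $G=\{k:Y_k>2C_1V_k\}$. For $k\in G$ the term $C_1V_k$ can be absorbed on the left, which gives $\sum_{j\le k}Y_j^2\le4C_1^2W_{n_k}^2$. Consequently,
\begin{equation}\label{dist}
\sum_{k\in G,\ W_{n_k}\le x}Y_k^2\le4C_1^2x^2,\qquad x>0.
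\end{equation}
Put
$$
A''_{ki}=\frac{t_iW_iY_k}{3C_1W_{n_k}^2}\qquad(k\in G,\ i\le n_k),
$$
and $A''_{ki}=0$ for $k\notin G$. Writing $W_{n_k}^{-4}=\int_{W_{n_k}}^\infty4x^{-5}dx$ and using \eqref{dist}, we obtain
$$
\sum_{k\in G,\ n_k\ge i}\frac{Y_k^2}{W_{n_k}^4}\le\int_{W_i}^\infty16C_1^2x^{-3}\,dx=\frac{8C_1^2}{W_i^2}.
$$
Thus $\sum_k(A''_{ki})^2\le t_i^2$. We can therefore choose $A_{ki}\ge\frac12(A'_{ki}+A''_{ki})$ with $\sum_kA_{ki}^2=t_i^2$, and apply Lemma \ref{lac}.

Let $i\in B_k$. If $k\notin G$, then \eqref{V} gives $z_i\gtrsim4^{-k(1+b)}Y_k$. If $k\in G$, then the inequality $\sum_{i\le n}i^bt_iW_i\ge\frac12W_n^2$ gives $z_i\gtrsim\rho_k\gtrsim4^{-k(1+b)}Y_k$. In both cases $z_i\gtrsim u_{q_k}\ge u_i$. \bl

\begin{cor}
Let $\g\ge1$ and $0<q,r\le\infty$. Then $\Q$ is bounded from $\bS_{p_-,q}$ to $\bS_{p_-,r}$ if and only if $q\le1$ and $r\ge2$. If $\g>1$, then $\Q$ is bounded from $\bS_{p_+,q}$ to $\bS_{p_+,r}$ if and only if $q\le2$ and $r=\infty$.
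\end{cor}

\Pf Sufficiency follows from \eqref{II} and \eqref{III}.

Consider necessity at $p_-$. For $t=(1,0,\dots)$, Theorem \ref{lower} applies to every $u$ with $\|u\|_{p_-,2}\le1$. This forces $r\ge2$. Next let $t$ be supported in $[1,N]$. The weighted means $W_n/\sum_{i\le n}i^b$ decrease in $n$. Hence Theorem \ref{lower} applies to a fixed multiple of $u=N^{-1/p_-}W_N\chi_{[1,N]}$. Boundedness then implies $\|t\|_{p_-,1}\le C\|t\|_{p_-,q}$, so $q\le1$.

At $p_+$ we use \eqref{H}. Since $(\cH t)_1=\|t\|_{p_+,2}$, we need $q\le2$. For $t=\chi_{[1,2N]}$ we have $(\cH t)_n\gtrsim(N/n)^{1/p_+}$ when $n\le N$, which forces $r=\infty$. \bl

\begin{thm}\label{norm}
Let $\g\ge1$, $2\le p<p_+$ and $\eps=1/p-1/p_+$. Then
$$
\|\Q\|_{\bS_p\to\bS_p}\asymp\|R_\om\|_{\ell^p\to\bS_p}\asymp\eps^{-1/2}.
$$
\end{thm}

\Pf By Lemma \ref{R}, $\|\Q\|\lesssim\|R_\om\|\lesssim\eps^{-1/2}$. For the converse let $t_k=k^{-1/p}\chi_{[1,N]}(k)$, where $N^\eps\ge2$. For $n\le\sqrt N$,
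$$
(\cH t)_n^2=n^{2b}\sum_{k=n}^Nk^{-1-2\eps}\ge\frac{n^{-2/p}}{4\eps}.
$$
Hence $\|\cH t\|_p\gtrsim\eps^{-1/2}\|t\|_p$ for large $N$, and \eqref{H} applies. \bl

We finish this section with the case $\g<1$. The construction is a form of the Schur--Horn theorem with a constant loss.

\begin{thm}
Let $\g<1$. Then $\sum_{k\le n}s_k(\Q T)\lesssim\sum_{k\le n}s_k(T)$ for all $T$ and $n$. Conversely, let $t$ and $u$ be nonincreasing sequences of nonnegative numbers with $\sum_{k\le n}u_k\le\sum_{k\le n}t_k$ for all $n$. Then there is an operator $T$ with $s_k(T)\le t_k$ and $s_k(\Q T)\gtrsim u_k$ for all $k$.
\end{thm}

\Pf The first statement follows from Theorem A and \eqref{split}.

For the second, denote the partial sums by $\Sigma_k(u)$ and $\Sigma_k(t)$. For each $k$ with $u_k>0$ let $m(k)$ be the least $m$ with $\Sigma_m(t)\ge\frac12\Sigma_k(u)$. Then $m(k)\le k$, and
$$
kt_{m(k)}\ge\Sigma_k(t)-\Sigma_{m(k)-1}(t)\ge\tfrac12\Sigma_k(u)\ge\tfrac12ku_k .
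$$
The set $G_m=\{k:m(k)=m\}$ is an interval on which $2\Sigma_{m-1}(t)<\Sigma_k(u)\le2\Sigma_m(t)$. If it is nonempty, its first element has $u_k\le2t_m$. Hence $\sum_{k\in G_m}u_k\le4t_m$.

Let $\phi_k$, $\phi_k'$, $\phi_k''$ be the $L^2$-normalized characteristic functions of $10^k[1,1.1]$, $10^k[1.4,1.5]$, $10^k[0.6,0.7]$. Put
$$
T=\sum_m\xi_m\otimes\xi_m,\qquad\xi_m=\frac12\sum_{k\in G_m}\sqrt{u_k}\,\phi_k .
$$
The $\xi_m$ are orthogonal and $\|\xi_m\|^2\le t_m$, so $s_m(T)\le t_m$. The function $\G_\om^*T$ is supported in $\bigcup_k10^k\big([1,1.21]\cup[2,2.2]\big)$. On $10^k[2,2.2]$ it comes only from the term $\frac14u_k\phi_k\otimes\phi_k$. It follows that $(\Q T\phi_j'',\phi_k')=0$ for $j\ne k$. By dilation invariance, $(\Q T\phi_k'',\phi_k')$ is a fixed positive multiple of $u_k$. \bl

\section{\bf Arbitrary Projections onto the Distorted Hankel Operators}

For $\g<1$, the projection $\Q$ is bounded on every $\bS_\Phi$. We therefore assume throughout this section that $\g\ge1$. A {\it retraction} on an ideal is a linear map whose values are bounded distorted Hankel operators and which fixes every distorted Hankel operator in that ideal.

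\begin{thm}\label{comp}
For symmetric norms $\Phi$ and $\Psi$ the following are equivalent:

{\rm(i)} there is a retraction on $\bS_\Phi$ that is bounded from $\bS_\Phi$ to $\bS_\Psi$;

{\rm(ii)} there are a retraction $P$ on $\bS_1$ and a number $\Lambda$ such that $\|PT\|_\Psi\le\Lambda\|T\|_\Phi$ for $T\in\bS_1$;

{\rm(iii)} there is a number $C$ such that $\Psi(\cH t)\le C\Phi(t)$ for all nonincreasing $t\ge0$.
\end{thm}

\begin{thm}\label{min}
The distorted Hankel operators are complemented in $\bS_p$, $0<p\le\infty$, if and only if $1\le p<p_+$. In that case the infimum $\Lambda_p$ of the norms of the projections onto them satisfies
$$
\Lambda_p\asymp\frac1{\sqrt{\eps\log(2/\eps)}},\qquad\eps=\frac1p-\frac1{p_+}.
$$
For $p\ge p_+$ no retraction on $\bS_p$ is bounded even from $\bS_p$ to $\bS_\infty$.
\end{thm}

Both proofs start by averaging over a group, as in Rudin \cite{Ru}. As in Peller's interpolation method (\cite{P2}, Ch.~6), we use an analytic family of weights:
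$$
\om_\eta(\tau)=\om(\tau)\big(\tau(1-\tau)\big)^\eta,\qquad\re\eta>-\frac1{2\g}.
$$
The weight $\om_\eta$ has order $1/\g+2\re\eta$, and $[\om_\eta]\lesssim(1+|\eta|)^{10}$ for $\re\eta\le1$.

\begin{lem}\label{av}
Suppose that condition {\rm(ii)} of Theorem \ref{comp} holds. Then there is a function $h$, analytic for $\re\eta>-\frac1{2\g}$, such that $h(0)=1$ and
\begin{equation}\label{h}
|h(\eta)|\,\|R_\om c\|_\Psi\le\Lambda\|R_{\om_\eta}c\|_\Phi,\qquad c\in\ell^1 .
\end{equation}
\end{lem}

\Pf The transformations of kernels
$$
k(x,y)\mapsto\rho\,e^{i\xi(x+y)}k(\rho x,\rho y),\qquad\rho>0,\quad\xi\in\R,
$$
preserve singular values. They send $\G_w\psi$ to $\G_w\big(\rho e^{i\xi r}\psi(\rho r)\big)$. They form a solvable group, which has an invariant mean $\mathfrak m$. For $T\in\bS_1$ define $\widetilde PT$ by
$$
(\widetilde PTf_1,f_2)=\mathfrak m_g\big((g^{-1}PgT)f_1,f_2\big).
$$
The balls of $\bS_\Psi$ are convex and weakly closed. So are their intersections with the distorted Hankel operators, whose kernels are characterized by $(\partial_x-\partial_y)(x^{-a}y^{-b}k)=0$. Hence $\widetilde P$ is a retraction with the same bound $\Lambda$, and it commutes with the group.

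For $\psi\in\cD$ write $\widetilde P\G_{\om_\eta}\psi=\G_\om(M_\eta\psi)$. By the Remark in \S3, $M_\eta$ is a continuous map from $\cD$ to $\cD'$. It commutes with multiplication by $e^{i\xi r}$, so it is multiplication by a distribution. It also commutes with dilations, so this distribution is a constant $h(\eta)$. Thus $\widetilde PR_{\om_\eta}c=h(\eta)R_\om c$ for finitely supported $c$, and by continuity for $c\in\ell^1$. This gives \eqref{h} and $h(0)=1$.

The function $\eta\mapsto\G_{\om_\eta}\psi_0$ is analytic in $\bS_2$ and locally bounded in $\bS_1$, so it is analytic in $\bS_1$. Hence $h$ is analytic. \bl

{\bf Proof of Theorem \ref{comp}.} Constants in this proof may depend on $P$, $\Phi$ and $\Psi$. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii). Choose $\eta$ with $\re\eta=1$ and $h(\eta)\ne0$. By \eqref{h} and Lemma \ref{R}(iii), $\|R_\om c\|_\Psi\lesssim\Phi(c)$ for $c\in\ell^1$. Take $w\in C_c^\infty(0,1)$ equal to $\om$ on $[\frac14,\frac58]$. For finitely supported $t$ we have $\Q T_t=R_\om R_w^*T_t$. By \eqref{H} and Lemma \ref{R}(iii),
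$$
\Psi(\cH t)\lesssim\|\Q T_t\|_\Psi\lesssim\Phi(R_w^*T_t)\lesssim\Phi(t).
$$
Monotone convergence gives (iii).

Assume (iii). Since $t_{2n-1}\lesssim(\cH t)_n$, we also have $\Psi(t)\lesssim\Phi(t)$. Let $c\in\ell^2$. Apply the $\bS_1$ bound to the $n$ largest terms of $c$, and \eqref{kf} with the Cauchy--Schwarz inequality to the rest. This gives
$$
\sum_{k\le n}s_k(R_\om c)\lesssim\sum_{k\le n}c_k^*+n(\cH c^*)_n\le\sum_{k\le n}\big(c_k^*+(\cH c^*)_k\big).
$$
Hence $\|R_\om c\|_\Psi\lesssim\Phi(c)$. Take any $w\in C_c^\infty(0,1)$ with $(\om,w)=1$. By Lemma \ref{R}(iii) and the Remark in \S3, $P_w=R_\om R_w^*$ satisfies (i). \bl

{\bf Proof of Theorem \ref{min}.} The case $p<1$ is part of Theorem A. If $p\ge p_+$, then $(\cH t)_1=(\sum k^{-1/\g}t_k^2)^{1/2}$ is unbounded on the unit ball of $\ell^p$, because $p_+>2$. Theorem \ref{comp} then gives the last assertion. If $1\le p\le2$, then $\eps\asymp1$. By Lemma \ref{R}, a fixed $P_w$ with $w\in C_c^\infty(0,1)$ is bounded uniformly in such $p$, so $\Lambda_p\asymp1$. From now on $2\le p<p_+$.

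\smallskip
{\it The lower bound.} Let $P$ be a projection of norm $\Lambda$, and apply Lemma \ref{av} with $\Phi=\Psi=\|\cdot\|_p$. Put $\eta_0=1/\log(2/\eps)<1$. Taking for $c$ a coordinate vector and using Lemma \ref{R}(i), we get
$$
|h(\eta)|\lesssim\Lambda(1+|\eta|)^{10},\qquad-\tfrac1{4\g}\le\re\eta\le\eta_0 .
$$
On the line $\re\eta=\eta_0$, Lemma \ref{R}(ii) gives $\|R_{\om_\eta}\|_{\ell^p\to\bS_p}\lesssim(1+|\eta|)^{10}\eta_0^{-1/2}$. Together with Theorem \ref{norm} and \eqref{h}, this yields
$$
|h(\eta)|\lesssim\Lambda(1+|\eta|)^{10}(\eps/\eta_0)^{1/2},\qquad\re\eta=\eta_0 .
$$
By the three lines theorem for $h(\eta)e^{\eta^2}$,
$$
1=h(0)\lesssim\Lambda(\eps/\eta_0)^{(1-\vartheta)/2},\qquad\vartheta=\frac{\eta_0}{\eta_0+1/(4\g)}\le4\g\eta_0 .
$$
Since $(\eta_0/\eps)^{\vartheta/2}\le\eps^{-2\g\eta_0}\le e^{2\g}$, we conclude that $\Lambda\gtrsim(\eta_0/\eps)^{1/2}$.

\smallskip
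{\it The upper bound.} We use a weight that is spread over $N$ dyadic scales near $\tau=0$. Fix a real $\phi\in C_c^\infty(\frac14,\frac12)$ with integral $1$, and put
$$
w_m(\tau)=\frac{2^m\phi(2^m\tau)}{\om(\tau)},\qquad w=\frac1N\sum_{m=1}^Nw_m .
$$
Then $(\om,w)=1$. Let $T$ have finite rank, and put $c^{(m)}=R_{w_m}^*T$, so that $P_wT=\frac1N\sum_mR_\om c^{(m)}$.

We have $w_m(\tau)=2^{m(1+b)}(2^m\tau)\zeta_m(2^m\tau)$, with $\zeta_m$ bounded in $C^5$ uniformly in $m$. Lemma \ref{exp} with $\sigma=1$ gives
$$
2^{-m/(2\g)}|c_I^{(m)}|\lesssim\sum_{\mu,\nu}\delta_{\mu\nu}\big|\big(T\ov{f^\nu_{I^{(m)}}},f_I^\mu\big)\big| .
$$
For $J\in\Z^2$ define $d_J\ge0$ by
$$
d_J^2=\sum_{m=1}^N\ \sum_{I:\,I^{(m)}=J}2^{-m/\g}|c_I^{(m)}|^2 .
$$
For fixed $J$, each index $I$ occurs in this sum at most once. Minkowski's inequality and the Bessel property therefore give $d_J\lesssim\sum_{\mu,\nu}\delta_{\mu\nu}\|T\ov{f_J^\nu}\|$. The map $T\mapsto\{T\ov{f_J^\nu}\}_J$ is bounded from $\bS_p$ to $\ell^p(L^2)$ for $p=2$ and $p=\infty$, hence for all $p\ge2$. Thus
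\begin{equation}\label{d}
\|d\|_p\lesssim\|T\|_p,\qquad\|c^{(m)}\|_p\le2^{m/(2\g)}\|d\|_p ,
\end{equation}
with constants independent of $N$.

In the $m$th term we split $\om=\om_m'+\om_m''+\om_m^0$, where
$$
\om_m'(\tau)=\om(\tau)\zeta_0(2^m\tau),\qquad\om_m''(\tau)=\om(\tau)\zeta_0\big(2^m(1-\tau)\big).
$$
The function $\om_m^0$ is in $C_c^\infty(0,1)$, and $[\om_m^0]\lesssim2^{7m}$. By Lemma \ref{R}(iii) and \eqref{d},
$$
\Big\|\frac1N\sum_mR_{\om_m^0}c^{(m)}\Big\|_p\lesssim2^{8N}\|T\|_p .
$$

Next, Lemma \ref{exp} with $\sigma=b$ applies to $2^{mb}\om_m'$, uniformly in $m$. It gives $\frac1N\sum_mR_{\om_m'}c^{(m)}=\sum_{\mu,\nu}\delta_{\mu\nu}X_{\mu\nu}$, where
$$
X_{\mu\nu}=\frac1N\sum_{m=1}^N\sum_I\tilde c_I^{(m)}f_I^\mu\otimes g^{b,\nu}_{I^{(m)}},\qquad|\tilde c_I^{(m)}|\lesssim2^{-m/(2\g)}|c_I^{(m)}|,
$$
and the coefficients $\tilde c_I^{(m)}$ depend on $\mu,\nu$. By the Cauchy--Schwarz inequality in $m$ and the Bessel property, for every $f\in L^2(\R_+)$,
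$$
\|X_{\mu\nu}f\|^2\lesssim\frac1N\sum_m\sum_I|\tilde c_I^{(m)}|^2\big|\big(f,\ov{g^{b,\nu}_{I^{(m)}}}\big)\big|^2\lesssim\frac1N\sum_Jd_J^2\big|\big(f,\ov{g_J^{b,\nu}}\big)\big|^2 .
$$
Lemma \ref{key} and \eqref{d} now give $\|X_{\mu\nu}\|_p\lesssim(N\eps)^{-1/2}\|T\|_p$. After transposition the terms with $\om_m''$ are treated in the same way, with $\sigma=a$, since $2^{-ma}\le2^{-mb}$ and $|g^{a,\nu}(y)|\le y^b$.

Altogether,
$$
\|P_w\|_{\bS_p\to\bS_p}\lesssim2^{8N}+(N\eps)^{-1/2}.
$$
Taking $N=\lceil\frac1{32}\log_2(2/\eps)\rceil$, we obtain $\Lambda_p\lesssim(\eps\log(2/\eps))^{-1/2}$. \bl

\end{document}
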